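\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\title{Recognizing and Decomposing Binomial Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $r$ binomials in $n$ variables over an algebraically closed field of characteristic zero, with $r$ and $n$ arbitrary. We show that one can decide in polynomial time whether they define a complete intersection when the coefficients are generic, when the exponent differences are linearly independent, or when the binomials are differences of monomials. This covers all lattice basis ideals. We then show that the components of every binomial complete intersection, with their multiplicities, can be listed with polynomial delay. It follows that primality of such an ideal is decidable in polynomial time. Deciding whether it is radical, on the other hand, is coNP-complete. The algorithms rest on a reduction to perfect matchings in graphs.
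\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero and let $R=\kk[x_1,\dots,x_n]$. We study systems
\begin{equation}\label{system}
p_j\ :=\ x^{\alpha_j}-c_jx^{\beta_j}\,,\qquad j=1,\dots,r,
\end{equation}
where $c_j\in\kk^*$ and the exponents $\alpha_j,\beta_j\in\N^n$ are written in binary. We allow $\alpha_j=\beta_j$, so that monomials are included. Let $I\subset R$ be the ideal generated by (\ref{system}) and let $V\subset\kk^n$ be its zero set. The system is a \emph{complete intersection} if $V$ is non-empty and has dimension $n-r$. We ask how to recognize this property from the exponents and, when it holds, how to find the primary components of $I$.

Cattani and Dickenstein \cite{cd} answered both questions for $r=n$. They gave a polynomial-time test for generic coefficients, computed the multiplicities of the solutions, and proved that counting all the solutions is $\#P$-complete. Their test uses the fact that, when the origin is an isolated solution, a pure power of each variable must occur in the system. Nothing of the kind holds for $r<n$. Yet this is the case of the \emph{lattice basis ideals} that motivated their work, and that arise in the study of toric varieties, sparse discriminants and Horn systems \cite{ccd,dmm,hs}. These are the ideals for which every $c_j=1$, the vectors $\alpha_j$ and $\beta_j$ have disjoint supports, and the differences $b_j:=\alpha_j-\beta_j$ are linearly independent.

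For arbitrary $r$, there is a criterion of Fischer and Shapiro \cite{fs}, which consists of one inequality for each of the $2^n$ sets of variables. The strict form of these inequalities defines the mixed dominating matrices. Those have a recursive structure and can be recognized in polynomial time \cite{fms}, but they account only for complete intersections with no component inside a coordinate hyperplane. Ho\c sten and Shapiro \cite{hs} described the minimal primes of lattice basis ideals in terms of sign patterns. General methods for decomposing binomial ideals, based on Gr\"obner bases, are given in \cite{es,kahle}. To our knowledge, no polynomial-time test was known for $r<n$, nor any decomposition algorithm polynomial in the size of its input and output. We provide both.

Section~\ref{sec:strata} expresses the \emph{defect} $\delta:=r-\codim V$ as the maximum of a function on sets of variables. In Section~\ref{sec:matchings} we show that a minimal witness for the inequality $\delta\geq t$ is a multigraph in which all but at most $2t$ vertices have degree two. Once the exceptional vertices and their degrees are chosen, the search for such a multigraph is a perfect matching problem. This gives our first main result, Theorem~\ref{th:decide}: complete intersections of any dimension can be recognized in polynomial time. More generally, for each fixed $k$, the inequality $\delta\leq k$ can be decided in polynomial time. The theorem applies to generic coefficients and to all lattice basis ideals.

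A binomial complete intersection may have exponentially many components, so the natural goal for a decomposition algorithm is \emph{polynomial delay}. This means that the time before the first output, between consecutive outputs, and after the last one is polynomial in the size of the input. Our second main result, Theorem~\ref{th:decompose}, achieves this for every binomial complete intersection, with no hypothesis on the coefficients. It gives a polynomial-time primality test as well.

Section~\ref{sec:complexity} describes the limits of these results. We show that the perfect matchings of any graph having one occur as the components of a binomial complete intersection, so matchings are intrinsic to the problem. Theorem~\ref{th:radical} states that radicality is coNP-complete, already for homogeneous lattice basis ideals that are complete intersections. Recognition itself becomes intractable if we allow trinomials or unrestricted coefficients, and so does the test $\delta\leq k$ when $k$ is unbounded. The last section records some applications.

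\section{Strata and dimension}\label{sec:strata}

Write $[n]=\{1,\dots,n\}$. We call $S_j^+:=\supp(\alpha_j)$ and $S_j^-:=\supp(\beta_j)$ the two \emph{sides} of $j$. For $K\subset[n]$, set
\begin{align*}
Z(K)&:=\{j\in[r]: \text{both sides of $j$ meet } K\},\\
N(K)&:=\{j\in[r]: \text{at least one side of $j$ meets } K\}.
\end{align*}
The first of these sets is the one used in \cite{cd}. The variety $V$ is the disjoint union of the strata
$$V_K:=\{x\in V: x_i=0 \text{ exactly when } i\in K\}.$$

\begin{definition}
The \emph{excess} of $K$ is $e(K):=|Z(K)|-|K|$. We say that $K$ is \emph{closed} if $N(K)=Z(K)$. It is \emph{admissible} if it is closed and the vectors $b_j$, $j\notin N(K)$, are linearly independent. In that case $g(K)$ denotes the order of the torsion subgroup of $\Z^n/\sum_{j\notin N(K)}\Z b_j$.
\end{definition}

Admissibility can be tested, and $g(K)$ computed, in polynomial time by means of the Smith normal form \cite{kb}. The next lemma is standard; see \cite[\S2]{es}.

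\begin{lemma}\label{lem:strata}
If $K$ is not closed, then $V_K=\emptyset$. If $K$ is admissible, then $V_K$ is a disjoint union of $g(K)$ translates of a torus of dimension $n-r+e(K)$. Moreover, in that case the $p_j$ with $j\notin N(K)$ generate a radical ideal in $\kk[x_i^{\pm1}:i\notin K]$.
\end{lemma}

\begin{proof}
Consider the points whose zero coordinates are exactly those in $K$. If $j\in N(K)\setminus Z(K)$, then exactly one term of $p_j$ vanishes at these points, so $V_K=\emptyset$. If $K$ is closed, then $V_K$ is defined, in a torus of dimension $n-|K|$, by the $r-|Z(K)|$ equations $x^{b_j}=c_j$, $j\notin N(K)$. When these $b_j$ are independent, the Smith normal form turns the equations into $y_l^{d_l}=c_l'$, in distinct coordinates $y_l$ of the torus, with $\prod_l d_l=g(K)$.
\end{proof}

We say that the coefficients $c=(c_1,\dots,c_r)$ are \emph{general} if $V_K$ is empty for every $K$ that is not admissible.

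\begin{lemma}\label{lem:general}
The coefficients are general in each of the following cases.
\begin{enumerate}
\item The vectors $b_1,\dots,b_r$ are linearly independent.
\item The point $c$ lies outside a certain hypersurface of $(\kk^*)^r$, determined by the exponents.
\item The system is a complete intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case every closed set is admissible. For the others, let $K$ be closed but not admissible, and choose a non-trivial integer relation $\sum_{j\notin N(K)}m_jb_j=0$. If $\xi\in V_K$, then $\prod_j c_j^{m_j}=1$. There are finitely many $K$, so this proves the second case.

Suppose again that $\xi\in V_K$ and, say, $m_1\neq0$. The functions $u_j=x^{b_j}/c_j$, $j\notin N(K)$, are units near $\xi$, take the value $1$ at $\xi$, and satisfy $\prod_j u_j^{m_j}=1$. On the zero set of $p_2,\dots,p_r$ we therefore have $u_1^{m_1}=1$ near $\xi$, and hence $u_1=1$ near $\xi$. Thus $V$ is locally the zero set of $r-1$ polynomials. By Krull's theorem $\dim V\geq n-r+1$, and the system is not a complete intersection.
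\end{proof}

The empty set is closed, and so is any union of closed sets. Hence, for each $U\subset[n]$, there is a largest closed set $W(U)$ disjoint from $U$.

\begin{lemma}\label{lem:W}
The set $W(U)$ can be computed in polynomial time. There is an admissible set disjoint from $U$ if and only if $W(U)$ is admissible.
\end{lemma}

\begin{proof}
Start with $W=[n]\setminus U$. While some $j$ has exactly one side meeting $W$, remove that side from $W$. No closed subset of $W$ can meet the removed side, so the process ends at $W(U)$ after at most $n$ steps. If $K\subset W(U)$ is admissible, then $N(K)\subset N(W(U))$, and so the $b_j$ with $j\notin N(W(U))$ are independent.
\end{proof}

The following observation allows us to forget about admissibility when maximizing the excess.

\begin{proposition}\label{prop:complete}
Let $W$ be admissible and $L\subset W$. There is an admissible $K$ with $L\subset K\subset W$ and $e(K)\geq e(L)$.
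\end{proposition}

\begin{proof}
The statement involves only the exponents, so we may choose general coefficients. Let $Y$ be the set of points with $x_i=0$ for $i\in L$ and $x_i\neq0$ for $i\notin W$. It is irreducible of dimension $n-|L|$, and the $p_j$ with $j\in Z(L)$ vanish on it. The intersection $V\cap Y$ contains $V_W$, which is non-empty. By Krull's theorem,
$$\dim(V\cap Y)\ \geq\ n-|L|-(r-|Z(L)|)\ =\ n-r+e(L).$$
But $V\cap Y$ is the union of the $V_K$ with $K$ admissible and $L\subset K\subset W$. Now apply Lemma~\ref{lem:strata}.
\end{proof}

Together with Lemmas~\ref{lem:strata} and~\ref{lem:W}, this gives a form of the criterion in \cite[Theorem~2.3]{fs} and \cite[Theorem~2.6]{cd}.

\begin{corollary}\label{cor:dim}
Suppose that the coefficients are general. Then $V\neq\emptyset$ if and only if $W(\emptyset)$ is admissible. In this case
$$\delta\ =\ r-\codim V\ =\ \max\{e(L):L\subset W(\emptyset)\}.$$
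\end{corollary}

\section{Complete intersections and matchings}\label{sec:matchings}

The excess makes sense for any finite set $X$ and any finite family of pairs of subsets $(S_j^+,S_j^-)$, $j\in J$, of $X$. The two sides of a pair may overlap or be empty. We work in this setting first.

\begin{definition}
For $\tau\in\N^X$, let $\Gamma_\tau$ be the following graph.
\begin{itemize}
\item For each $j\in J$ there are two nodes $j^+$ and $j^-$, joined by an edge.
\item For each $i\in X$ there are $2+\tau_i$ nodes, called the \emph{copies} of $i$. If $\tau_i=0$, the two copies are joined by an edge. Otherwise no two copies of $i$ are joined.
\item The node $j^+$ is joined to every copy of every $i\in S_j^+$, and $j^-$ is joined to every copy of every $i\in S_j^-$.
\end{itemize}
\end{definition}

Encoding degree constraints by copies of vertices goes back to Tutte \cite{tutte}. The constraints that appear below are a simple instance of the general factor problem of Lov\'asz and Cornu\'ejols \cite{lovasz,cornuejols}.

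\begin{theorem}\label{th:matching}
Let $t\geq1$ be an integer. There is a set $M\subset X$ with $e(M)\geq t$ if and only if $\Gamma_\tau$ has a perfect matching for some $\tau\in\N^X$ with $\sum_i\tau_i=2t$.
\end{theorem}

\begin{proof}
A \emph{selection} consists of a subset $J'\subset J$ and, for each $j\in J'$, elements $u_j\in S_j^+$ and $v_j\in S_j^-$. We view it as a multigraph with one edge $u_jv_j$ for each $j\in J'$. Its vertex set $M'$ is the set of endpoints, and a loop contributes two to the degree of its vertex. The \emph{surplus} of the selection is
\begin{equation}\label{surplus}
|J'|-|M'|\ =\ \frac12\sum_{i\in M'}(\deg i-2).
\end{equation}
Since $J'\subset Z(M')$, the surplus is at most $e(M')$. Conversely, given $M$, we may take $J'=Z(M)$ and choose all endpoints in $M$, obtaining surplus at least $e(M)$. So a set of excess at least $t$ exists if and only if a selection of surplus at least $t$ exists.

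Suppose that there is such a selection, and take one with the fewest edges. Deleting an edge lowers the surplus by at most one, so the surplus is exactly $t$. Deleting the edge at a vertex of degree one also deletes that vertex and does not lower the surplus, so every vertex has degree at least two. Put $\tau_i=\deg i-2$ for $i\in M'$ and $\tau_i=0$ otherwise. By (\ref{surplus}), $\sum_i\tau_i=2t$.

We now construct a perfect matching of $\Gamma_\tau$. For $j\in J'$, match $j^+$ with a copy of $u_j$ and $j^-$ with a copy of $v_j$. Each $i\in M'$ has exactly $\deg i$ copies, so this can be done using each of them once. For $j\notin J'$ match $j^+$ with $j^-$, and for $i\notin M'$ match the two copies of $i$ with each other.

Conversely, take a perfect matching of $\Gamma_\tau$, where $\sum_i\tau_i=2t$. For each $j$, either $j^+$ is matched with $j^-$, or both are matched with copies of elements of $X$. The indices of the second kind form a selection. In it, $\deg i=2+\tau_i$ when $\tau_i>0$, and $\deg i\in\{0,2\}$ when $\tau_i=0$. By (\ref{surplus}) its surplus is $t$.
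\end{proof}

We return to the system (\ref{system}), whose size in bits we denote by $s$. We will need a relative version of the test.

\begin{corollary}\label{cor:relative}
Given $K\subset W\subset[n]$ and $1\leq t\leq r+1$, we can decide in time $n^{2t}s^{O(1)}$ whether there is a set $L$ with $K\subset L\subset W$ and $e(L)\geq e(K)+t$.
\end{corollary}

\begin{proof}
Put $X=W\setminus K$ and $J=[r]\setminus Z(K)$. For $j\notin N(K)$, use the pair $(S_j^+\cap X,S_j^-\cap X)$. For $j\in N(K)\setminus Z(K)$, let $S$ be the side of $j$ that misses $K$, and use the pair $(S\cap X,S\cap X)$. The excess $e'$ of this family satisfies
$$e'(M)=e(K\cup M)-e(K)\qquad\text{for all } M\subset X.$$
Theorem~\ref{th:matching} leaves at most $n^{2t}$ graphs to examine, each with $O(n+r)$ nodes. Edmonds' algorithm \cite{edmonds} decides in polynomial time whether a graph has a perfect matching.
\end{proof}

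\begin{theorem}\label{th:decide}
Let $p_1,\dots,p_r$ be as in (\ref{system}).
\begin{enumerate}
\item Suppose that the coefficients are generic, or that $b_1,\dots,b_r$ are linearly independent and the coefficients are arbitrary. For $k\geq0$, we can decide in time $n^{2k}s^{O(1)}$ whether $V$ is non-empty and $\codim V\geq r-k$. In particular, we can decide in polynomial time whether the system is a complete intersection.
\item We can also decide in polynomial time whether the system is a complete intersection if it is known to have a solution in $(\kk^*)^n$, for instance if every $c_j=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case the coefficients are general by Lemma~\ref{lem:general}, and we may assume $k\leq r$. Compute $W=W(\emptyset)$. If it is not admissible, then $V$ is empty. Otherwise apply Corollary~\ref{cor:relative} with $K=\emptyset$ and $t=k+1$. By Corollary~\ref{cor:dim}, the answer is negative exactly when $\codim V\geq r-k$.

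In the second case $V_\emptyset\neq\emptyset$. By Lemma~\ref{lem:general}(3), the system can be a complete intersection only if the empty set is admissible, that is, only if $b_1,\dots,b_r$ are independent. We check this and apply the first part.
\end{proof}

\begin{remark}
Since $R$ is Cohen--Macaulay, $p_1,\dots,p_r$ is a regular sequence in the given order if and only if each initial segment is a complete intersection. So, under the same hypotheses, regular sequences are also recognized in polynomial time.
\end{remark}

\section{Computing the components}\label{sec:components}

Throughout this section the coefficients are general and $V\neq\emptyset$. By Lemma~\ref{lem:general}(3), this includes every complete intersection. We call $K$ a \emph{top set} if it is admissible and $e(K)=\delta$. By Lemma~\ref{lem:strata}, the irreducible components of $V$ of maximal dimension are the closures of the $g(K)$ components of $V_K$, as $K$ runs over the top sets.

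\subsection{Listing the top sets}

We use backtracking, deciding for one variable at a time whether it vanishes. The difficulty is that each variable set to zero may lower the excess, and so raise the value of $t$ in Corollary~\ref{cor:relative}. We will see that a suitable order of the variables prevents this.

A \emph{state} is a pair $(K,U)$ of disjoint subsets of $[n]$. It is \emph{live} if some top set contains $K$ and is disjoint from $U$.

\begin{lemma}\label{lem:live}
A state $(K,U)$ is live if and only if $W(U)$ is admissible and there is a set $L$ with $K\subset L\subset W(U)$ and $e(L)\geq\delta$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem:W}. Conversely, Proposition~\ref{prop:complete} gives an admissible $T$ with $L\subset T\subset W(U)$ and $e(T)\geq\delta$. By Corollary~\ref{cor:dim}, $T$ is a top set.
\end{proof}

\begin{lemma}\label{lem:closed}
If $(K,U)$ is live and $K$ is closed, then $e(K)\geq0$.
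\end{lemma}

\begin{proof}
Let $T\supset K$ be a top set. An index in $Z(T)\setminus Z(K)$ does not belong to $N(K)$, so both of its sides meet $T\setminus K$. Hence
$$e(T\setminus K)\ \geq\ e(T)-e(K)\ =\ \delta-e(K).$$
By Corollary~\ref{cor:dim}, the left side is at most $\delta$.
\end{proof}

\begin{proposition}\label{prop:list}
The top sets can be listed, without repetition, with delay $n^{2\delta}s^{O(1)}$.
\end{proposition}

\begin{proof}
First find $\delta$ by applying Corollary~\ref{cor:relative} to $\emptyset\subset W(\emptyset)$ with $t=1,2,\dots,\delta+1$. We then explore a binary tree whose root is the live state $(\emptyset,\emptyset)$.

Let $(K,U)$ be a live state. If $K\cup U=[n]$, then $K$ is a top set and we output it. Otherwise we choose $i\notin K\cup U$ as follows.
\begin{itemize}
\item If $K$ is closed, choose any such $i$.
\item If $K$ is not closed, take $j\in N(K)\setminus Z(K)$, and choose $i\notin U$ in the side of $j$ that misses $K$. Such an $i$ exists, because some closed set contains $K$ and avoids $U$.
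\end{itemize}
The children of $(K,U)$ are $(K\cup\{i\},U)$ and $(K,U\cup\{i\})$. We test both and visit the live ones, depth first.

We claim that $e(K)\geq-1$ for every state tested. This holds at the root, and the second child has the same $K$ as its parent. Consider the first child. If $K$ is closed, then $e(K\cup\{i\})\geq e(K)-1\geq-1$ by Lemma~\ref{lem:closed}. If $K$ is not closed, then adding $i$ adds $j$ to $Z(K)$, so $e(K\cup\{i\})\geq e(K)$. This proves the claim.

By Lemma~\ref{lem:live}, a test consists of computing $W(U)$, checking that it is admissible and contains $K$, and applying Corollary~\ref{cor:relative} with $t=\delta-e(K)\leq\delta+1$. The last step is unnecessary if $t\leq0$. Each test thus takes time $n^{2\delta+2}s^{O(1)}$.

Every top set belongs to exactly one leaf, every visited state has a leaf below it, and the tree has depth $n$. So $O(n)$ tests are made before the first output, between two outputs, and after the last one.
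\end{proof}

\subsection{Multiplicities}

The multiplicity of a component will be a local intersection number of a square system. The method for computing it is that of Cattani and Dickenstein \cite[\S3]{cd}. We include the proof because, in our situation, the two monomials of an equation may coincide, and because we need a bound on the size of the exponents.

Let $F$ be an algebraically closed field of characteristic zero, and consider
\begin{equation}\label{square}
q_j=u_jx^{\gamma_j}-v_jx^{\eta_j}\,,\qquad u_j,v_j\in F^*,\quad \gamma_j,\eta_j\in\N^m\setminus\{0\},\quad j=1,\dots,m.
\end{equation}
Assume that the origin is an isolated zero, and let $\mu$ be its multiplicity.

We use two standard properties of intersection multiplicities \cite[\S14]{matsumura}, \cite[Chapter~7]{fulton}. First, $\mu$ may be computed by restricting some of the equations to the components of the zero set of the others, each component being weighted by its multiplicity. Second, such a component may be replaced by its normalization.

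Suppose first that the system is in the \emph{normal form} of \cite{cd}: up to scalars,
$$q_i=x_i^{r_i}-v_ix^{\eta_i},\qquad i=1,\dots,m.$$
Draw an arrow $i\to l$ whenever $l\in\supp(\eta_i)$. A \emph{sink} is a strongly connected component that no arrow leaves. For a sink $C$, let
$$\rho_C=\prod_{i\in C}r_i\,,\qquad B_C=\operatorname{diag}(r_i)_{i\in C}-(\eta_{il})_{i,l\in C}.$$
Set $\mu_C=\rho_C-\det B_C$ if all leading principal minors of $B_C$ are positive, and $\mu_C=\rho_C$ otherwise.

\begin{lemma}[{cf. \cite[Theorems~3.5 and~3.10]{cd}}]\label{lem:normal}
For a system in normal form,
$$\mu\ =\ \prod_{C\ \mathrm{sink}}\mu_C\ \cdot\prod_{i\ \mathrm{in\ no\ sink}}r_i.$$
\end{lemma}

\begin{proof}
The equations of a sink $C$ involve only the variables of $C$. By Krull's theorem, the origin of $F^C$ is an isolated zero of these equations. The matrix $(\eta_{il}/r_i)_{i,l\in C}$ is non-negative and irreducible. Let $\lambda$ be its Perron eigenvalue and $w$ a positive eigenvector. Then $x^{\eta_i}$ has $w$-degree $\lambda r_iw_i$. Moreover, $\lambda<1$ if and only if the leading principal minors of $B_C$ are positive \cite[Chapter~6]{bp}.

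If $\lambda>1$, the terms of lowest $w$-degree are the $x_i^{r_i}$, and the multiplicity at the origin is $\rho_C$. If $\lambda=1$, the equations are weighted homogeneous of degrees $r_iw_i$, and the multiplicity is again $\rho_C$. If $\lambda<1$, the $x_i^{r_i}$ are the leading terms of a Gr\"obner basis, so there are $\rho_C$ solutions in $F^C$, counted with multiplicity. By strong connectivity, a solution with one zero coordinate is the origin. There are $\det B_C$ solutions in the torus, all simple. In every case the origin has multiplicity $\mu_C$.

Now set the variables of all the sinks equal to zero. Order the other indices so that each has an arrow to a sink or to an earlier index. Taken in this order, each remaining equation restricts to $x_i^{r_i}$. It contributes a factor $r_i$ and allows us to set $x_i=0$.
\end{proof}

\begin{proposition}\label{prop:mult}
For any system (\ref{square}) with an isolated zero at the origin, $\mu$ depends only on the exponents and can be computed in polynomial time.
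\end{proposition}

\begin{proof}
Suppose that some equation has the form $ux_1^a-vx_2^b$, in two distinct variables, and let $d=\gcd(a,b)$. It defines $d$ reduced hypersurfaces. Each has a bijective normalization given by $x_1=\zeta y^{b/d}$, $x_2=y^{a/d}$, for some $\zeta\in F^*$. Substituting in the other equations, we write $\mu$ as the sum of the multiplicities of $d$ systems of the form (\ref{square}) in $m-1$ variables. These systems have the same exponents, so by induction they have the same multiplicity, and we need to treat only one of them. This is the parametric reduction of \cite{cd}.

Let $h_i\geq1$ be the largest exponent of $x_i$ in the system. The largest exponent of $y$ is at most $bh_1+ah_2\leq2h_1h_2$. So each reduction at most doubles $\prod_ih_i$, and all exponents keep polynomial size.

Suppose now that no equation has the above form. Since no coordinate axis lies in the zero set, a pure power of each variable occurs in some equation. These equations are distinct for distinct variables. After relabeling, the system is therefore in normal form, and Lemma~\ref{lem:normal} applies.
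\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{th:decompose}
Let (\ref{system}) be a complete intersection, with arbitrary coefficients. One can list, with polynomial delay, triples $(K,g(K),\mu(K))$, one for each top set $K$, with the following properties.
\begin{enumerate}
\item The associated primes of $I$ are the ideals of the closures of the $g(K)$ torus translates that make up $V_K$, as $K$ runs over the list.
\item For each prime $P$ belonging to $K$, the $P$-primary component of $I$ has multiplicity $\operatorname{length}(R_P/IR_P)=\mu(K)$.
\end{enumerate}
The list depends only on the exponents.
\end{theorem}

\begin{proof}
The coefficients are general by Lemma~\ref{lem:general}(3), and $\delta=0$. By Macaulay's unmixedness theorem, all associated primes of $I$ have height $r$. The first assertion follows, and Proposition~\ref{prop:list} lists the top sets with polynomial delay.

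Let $P$ belong to $K$. Then $P$ is generated by the $x_i$, $i\in K$, and a prime $P'$ of $R'=\kk[x_i:i\notin K]$. By Lemma~\ref{lem:strata}, the $p_j$ with $j\notin N(K)$ generate the maximal ideal of $R'_{P'}$. Let $F_0$ be the residue field of this local ring. Then $R_P/IR_P$ is the quotient of the local ring of $F_0[x_i:i\in K]$ at the origin by the images of the $p_j$, $j\in Z(K)$.

There are $|K|$ of these images, since $e(K)=0$. They have the form (\ref{square}), with exponents obtained by restricting $\alpha_j$ and $\beta_j$ to $K$. The origin is an isolated zero because $P$ is minimal over $I$. Passing to the algebraic closure of $F_0$ does not change the length, so Proposition~\ref{prop:mult} computes it. For $K=\emptyset$ the length is one.
\end{proof}

\begin{corollary}\label{cor:prime}
Given a binomial complete intersection, we can decide in polynomial time whether $V$ is irreducible and whether $I$ is prime.
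\end{corollary}

\begin{proof}
Run the algorithm until it stops or produces a second triple. The variety is irreducible exactly when there is one triple and $g(K)=1$. The ideal is prime exactly when, in addition, $\mu(K)=1$.
\end{proof}

\begin{example}
Let $p_1=x_1x_3-x_2^2$ and $p_2=x_2x_4-x_3^2$. No set has positive excess, so this is a complete intersection. Suppose that the algorithm begins with $K=\{2\}$, which has excess $-1$. This set meets only one side of $p_1$, so the next variable may be taken from $\{1,3\}$. The choice $\{1,2\}$ is not live, while $\{2,3\}$ is closed and has excess zero. The top sets are $\emptyset$ and $\{2,3\}$, each with $g=\mu=1$. They correspond to the twisted cubic and a line, whose degrees add up to the B\'ezout number $4$.
\end{example}

\section{Complexity}\label{sec:complexity}

We first reverse the passage from binomials to matchings.

\begin{proposition}\label{prop:graph}
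Let $G$ be a simple graph with a given perfect matching $M$. One can construct in polynomial time a homogeneous lattice basis ideal that is a radical complete intersection, and whose minimal primes are in bijection with the perfect matchings of $G$.
\end{proposition}

\begin{proof}
Take a variable $x_f$ for each edge $f\notin M$. For each vertex $v$ put
$$m_v\ =\ y_v\prod_{f\ni v,\ f\notin M}x_f,$$
where $y_v$ is a non-empty product of distinct new variables that occur nowhere else. Choose the $y_v$ so that all the $m_v$ have the same degree. The binomials are $m_u-m_v$ for $uv\in M$. Because of the new variables, the vectors $b_j$ are independent and $g(K)=1$ for every closed $K$.

Each variable occurs in at most two of the monomials. Counting the occurrences of the variables of $K$ gives $2|Z(K)|\leq2|K|$, so we have a complete intersection. Equality holds exactly when $K$ contains none of the new variables, each monomial of a binomial in $Z(K)$ contains exactly one variable of $K$, and the other monomials contain none. Such a set is closed. The condition says that the edges in $K$, together with the edges of $M$ outside $Z(K)$, form a perfect matching. Every perfect matching $M'$ arises once, from $K=M'\setminus M$.

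Finally, for each such $K$ the system (\ref{square}) consists of linear forms, so $\mu(K)=1$.
\end{proof}

In contrast with Corollary~\ref{cor:prime}, we have the following.

\begin{theorem}\label{th:radical}
Deciding whether a binomial complete intersection is radical is coNP-complete, even for homogeneous lattice basis ideals.
\end{theorem}

\begin{proof}
Since $I$ is unmixed, it fails to be radical if and only if $\mu(K)>1$ for some top set $K$. Such a $K$ is a certificate that can be checked in polynomial time.

For hardness we use the theorem of Fortune, Hopcroft and Wyllie \cite{fhw} that it is NP-complete to decide whether two given vertices $v_1\neq v_2$ of a directed graph lie on a common simple directed cycle. We may assume that there are no loops. Take a variable $x_f$ for each arc $f$, and for each vertex $v$ put
$$p_v\ =\ y_v\prod_{f\text{ leaving }v}x_f^{a_v}\ -\ z_v\prod_{f\text{ entering }v}x_f^{a'_v}.$$
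Here $a_{v_1}=a'_{v_2}=2$, and all other $a_v$ and $a'_v$ equal $1$. As before, $y_v$ and $z_v$ are non-empty products of new variables, chosen to make $p_v$ homogeneous.

The count in Proposition~\ref{prop:graph} shows that this lattice basis ideal is a complete intersection. Its top sets are the arc sets of unions of vertex-disjoint directed cycles. For such a set, the system (\ref{square}) is in normal form, with one sink $C$ for each cycle. Taking products over the vertices of that cycle, we have $\rho_C=\prod a_v$ and $\det B_C=\prod a_v-\prod a'_v$. The proper principal minors of $B_C$ are positive. Hence
$$\mu_C\ =\ \min\Big(\prod a_v,\ \prod a'_v\Big).$$
This exceeds one exactly when the cycle contains both $v_1$ and $v_2$.
\end{proof}

We now show that the restrictions in Theorem~\ref{th:decide} cannot simply be dropped.

\begin{proposition}\label{prop:hard}
The following problems are coNP-hard.
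\begin{enumerate}
\item Decide whether a system (\ref{system}) with given integer coefficients is a complete intersection.
\item Decide whether a square system with generic coefficients and at most three terms per equation is a complete intersection.
\item Decide whether $\codim V\geq r-k$ for a generic system (\ref{system}), when $k$ is part of the input.
\end{enumerate}
\end{proposition}

\begin{proof}
We reduce from the NP-complete problems Subset Product, 3-SAT and Vertex Cover \cite{gj}.

(1) Given integers $a_1,\dots,a_m\geq2$ and $b\geq1$, consider the $2m+1$ binomials
$$w_i(y_i-1),\quad w_i'(y_i-a_i)\quad(i=1,\dots,m),\qquad w_0(y_1\cdots y_m-b).$$
Their zero set is a union of pieces, obtained by choosing one factor of each binomial. A non-empty piece uses at most one of the factors $y_i-1$ and $y_i-a_i$ for each $i$. It has codimension $2m+1$ unless it fixes every $y_i$ and also uses the factor $y_1\cdots y_m-b$, in which case it has codimension $2m$. So the system fails to be a complete intersection exactly when $b$ is the product of a subfamily of the $a_i$.

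(2) Given a 3-CNF formula, take a variable $x_\ell$ for each literal $\ell$. In the polynomials below, every term carries its own generic coefficient. For each pair of opposite literals take
$$x_\ell x_{\bar\ell},\qquad x_\ell+x_{\bar\ell}+1.$$
For each clause $C=\ell_1\vee\ell_2\vee\ell_3$ take
$$y_C+x_{\ell_1}+x_{\ell_2},\qquad z_C+y_C+x_{\ell_3}.$$
So far there is one solution for each truth assignment, with $x_\ell\neq0$ exactly when $\ell$ is true. By genericity, $z_C\neq0$ exactly when $C$ is satisfied. Finally add three variables $u,v,w$ and the polynomials
$$uv,\qquad u\prod_Cz_C+v+1,\qquad vw.$$
Each assignment extends to exactly one solution with $u=0$. It extends to a solution with $v=0$ exactly when it satisfies the formula, and then $w$ is free. Thus the system is a complete intersection if and only if the formula is unsatisfiable.

(3) The codimension of the ideal generated by the monomials $x_ix_l$, where $il$ runs over the edges of a graph, is the minimum size of a vertex cover.
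\end{proof}

\begin{remark}
Theorem~\ref{th:decompose} lists the components but does not count them in polynomial time. Exact counting is $\#P$-hard already for $r=n$ \cite[Theorem~4.3]{cd}. We do not settle whether the number of solutions for $r=n$ can be approximated in polynomial time. By the reduction in \cite{cd}, that question contains the approximate counting of independent sets in bipartite graphs, for which Liu and Yin \cite{ly} recently obtained running time $\exp(O(n^{1/3}\log^{4/3}n))$ at fixed accuracy.
\end{remark}

\section{Applications}

The description of the multiplicities and degrees of the components of a lattice basis ideal in \cite[\S5]{cd} uses the fact that the ideal is a complete intersection. This is not automatic: there are toric ideals that contain no binomial complete intersection of the same codimension \cite{ccd}. That description also starts from a given set of vanishing variables. Theorems~\ref{th:decide} and~\ref{th:decompose} check the hypothesis and find all the relevant sets.

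\begin{corollary}
Given linearly independent vectors $b_1,\dots,b_r\in\Z^n$, we can decide in polynomial time whether their lattice basis ideal is a complete intersection. If it is, its primary components, grouped by their vanishing variables, can be listed with their multiplicities with polynomial delay.
\end{corollary}

Even in dimension zero, Theorem~\ref{th:decide} goes beyond square systems. If $r=n+k$ and $V\neq\emptyset$, then $V$ is finite exactly when $\codim V\geq r-k$. Over $\mathbb C$, finiteness of $V$ is equivalent to finite dimensionality of the space of holomorphic solutions of the corresponding differential equations with constant coefficients \cite[Chapter~10]{sturmfels}. Since emptiness is decided by Corollary~\ref{cor:dim}, we obtain the following.

\begin{corollary}
Fix $k\geq0$. For generic coefficients, we can decide in polynomial time whether $n+k$ binomials in $n$ variables have finitely many common zeros, and hence whether the system
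$$(\partial^{\alpha_j}-c_j\partial^{\beta_j})\,\varphi=0\,,\qquad j=1,\dots,n+k,$$
has a finite-dimensional space of holomorphic solutions.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{bp} A. Berman and R. J. Plemmons. \emph{Nonnegative Matrices in the Mathematical Sciences}. SIAM, 1994.

\bibitem{ccd} E. Cattani, R. Curran, and A. Dickenstein. Complete intersections in toric ideals. \emph{Proc. Amer. Math. Soc.} 135 (2007), 329--335.

\bibitem{cd} E. Cattani and A. Dickenstein. Counting solutions to binomial complete intersections. \emph{J. Complexity} 23 (2007), 82--107; arXiv:math/0510520.

\bibitem{cornuejols} G. Cornu\'ejols. General factors of graphs. \emph{J. Combin. Theory Ser. B} 45 (1988), 185--198.

\bibitem{dmm} A. Dickenstein, L. F. Matusevich, and E. Miller. Binomial $D$-modules. \emph{Duke Math. J.} 151 (2010), 385--429.

\bibitem{edmonds} J. Edmonds. Paths, trees, and flowers. \emph{Canad. J. Math.} 17 (1965), 449--467.

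\bibitem{es} D. Eisenbud and B. Sturmfels. Binomial ideals. \emph{Duke Math. J.} 84 (1996), 1--45.

\bibitem{fms} K. G. Fischer, W. Morris, and J. Shapiro. Affine semigroup rings that are complete intersections. \emph{Proc. Amer. Math. Soc.} 125 (1997), 3137--3145.

\bibitem{fs} K. G. Fischer and J. Shapiro. Mixed matrices and binomial ideals. \emph{J. Pure Appl. Algebra} 113 (1996), 39--54.

\bibitem{fhw} S. Fortune, J. Hopcroft, and J. Wyllie. The directed subgraph homeomorphism problem. \emph{Theoret. Comput. Sci.} 10 (1980), 111--121.

\bibitem{fulton} W. Fulton. \emph{Intersection Theory}. Second edition, Springer, 1998.

\bibitem{gj} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{hs} S. Ho\c sten and J. Shapiro. Primary decomposition of lattice basis ideals. \emph{J. Symbolic Comput.} 29 (2000), 625--639.

\bibitem{kahle} T. Kahle. Decompositions of binomial ideals. \emph{Ann. Inst. Statist. Math.} 62 (2010), 727--745.

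\bibitem{kb} R. Kannan and A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.} 8 (1979), 499--507.

\bibitem{ly} J. Liu and Y. Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.

\bibitem{lovasz} L. Lov\'asz. The factorization of graphs. II. \emph{Acta Math. Acad. Sci. Hungar.} 23 (1972), 223--246.

\bibitem{matsumura} H. Matsumura. \emph{Commutative Ring Theory}. Cambridge University Press, 1986.

\bibitem{sturmfels} B. Sturmfels. \emph{Solving Systems of Polynomial Equations}. CBMS Regional Conference Series 97, Amer. Math. Soc., 2002.

\bibitem{tutte} W. T. Tutte. A short proof of the factor theorem for finite graphs. \emph{Canad. J. Math.} 6 (1954), 347--352.

\end{thebibliography}

\end{document}
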